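\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Qo}{{Q^{\circ}}}
\newcommand{\abs}[1]{\left|{#1}\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Balanced multisegments and one-dimensional extensions]{Balanced multisegments and one-dimensional extensions:
a short proof of the socle formula of Lapid and M\'{\i}nguez}
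\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lapid and M\'{\i}nguez proved that generic extensions in Lusztig's nilpotent varieties of type $A$ compute the socle of
parabolic induction for general linear groups over a non-archimedean local field, provided that one factor is given by a
balanced multisegment. We give a short proof. It rests on the fact that the component of a balanced multisegment is assembled
from single segments by extensions for which $\Ext^1$ has dimension at most one.
Rigidity and $\square$-irreducibility come out of the same induction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$. Zelevinsky \cite{Zel80} labelled the irreducible representations of the groups
$\GL_m(F)$, $m\ge0$, by multisegments. Multisegments also label the irreducible components of Lusztig's nilpotent varieties
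of type $A$, that is, of the module varieties of the preprojective algebra.
We write $\pi(C)$ for the representation with the same label as a component $C$.

Each side carries a product. For representations it is normalized parabolic induction $\times$.
For components it is the operation $*$ of Aizenbud and Lapid \cite{AL25}, defined by taking generic extensions.
Lapid and M\'{\i}nguez, inspired by Geiss and Schr\"oer \cite{GS05}, conjectured that
\begin{equation} \label{eq: main}
\pi(C_1*C_2)\hookrightarrow\pi(C_1)\times\pi(C_2)
\end{equation}
for all $C_1$ and $C_2$. Their main theorem \cite[Theorem 6.5]{LM25} establishes this when one of the two multisegments is
\emph{balanced}, a condition of pattern avoidance. The purpose of this note is to give a simpler proof of that theorem
(Theorem \ref{thm: main} below).

We know of three earlier proofs. The original one develops a theory of decompositions relative to a ``basic'' representation,
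once for representations and once for components, and checks the necessary commutation relations with the matching criterion
of \cite{LM16}. Recently, Lapid and M\'{\i}nguez \cite{LM26} treated all rigid components whose multisegment has no repeated
segment. They delete a segment to factor such a component as $A*B$, with $A$ rigid and commuting with $A*B$.
A propagation argument then reduces \eqref{eq: main} for the pair $(D,A*B)$ to the case where $D$ commutes with $A$.
Subsequently, Droschl \cite{Dro26} treated all rigid components, using perverse sheaves and vanishing cycles.
These two results are more general than the one considered here. However, they start from rigidity, and so they reach
balanced multisegments only in combination with the separate theorem that these are rigid \cite{LM18}.

Our observation is that balanced multisegments have a very simple structure.
Each nonzero one contains a segment whose linked segments lie on one side of it and form a ladder (Lemma \ref{lem: comb}).
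The space of extensions between this segment and the rest has dimension at most one (Lemma \ref{lem: ext}).
For such an extension the commutation relations needed for propagation are automatic, and they hold on both sides.
As a result, rigidity, $\square$-irreducibility and \eqref{eq: main} pass together from the two factors to their product
(Proposition \ref{prop: step}), and the theorem follows by adding one segment at a time.

In this way we dispense with the decomposition theory and the matching criterion used in \cite{LM25},
with the deletion result for rigid components used in \cite{LM26}, and with the main theorem of \cite{LM18}.
The quoted results on $*$ and on $\times$ are general ones. None of them concerns balanced multisegments or compares the two products.

Several ingredients are borrowed. The induction on $\ext^1_\Pi(D,A)$ in Proposition \ref{prop: step} is the propagation
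argument of \cite[\S3]{LM26}, which is the closest earlier work. The case of a single segment follows \cite[\S5]{LM25}.
The indices $l$ and $m$ in the proof of Lemma \ref{lem: comb}, and the way forbidden patterns are found, are adapted from the
proof of \cite[Lemma 8.2]{LM25}, which has a different conclusion.
Lemma \ref{lem: comb} is an analogue of Gasharov's recursion for smooth permutations \cite{Gas98};
a related use of special segments, for a subclass of the balanced multisegments, appears in \cite{Bit23}.
All the borrowed arguments are given in full.

The background is collected in \S\ref{sec: An} and \S\ref{sec: GL}.
In \S\ref{sec: good} we treat single segments and one-dimensional extensions.
The theorem is stated in \S\ref{sec: bal} and proved in \S\ref{sec: proof}.

\section{Nilpotent varieties of type \texorpdfstring{$A_n$}{An}} \label{sec: An}

\subsection{}
Fix $n\ge1$. A \emph{segment} is an interval of integers $\Delta=[b(\Delta),e(\Delta)]$ with
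$1\le b(\Delta)\le e(\Delta)\le n$, and a \emph{multisegment} is a finite formal sum of segments.
We write $\Delta\prec\Gamma$, and say that $\Delta$ \emph{precedes} $\Gamma$, if
\[
b(\Delta)<b(\Gamma)\le e(\Delta)+1\le e(\Gamma).
\]
Two segments are \emph{linked} if one precedes the other.
A \emph{ladder} is a multisegment $\Gamma_1+\dots+\Gamma_r$, $r\ge0$, with $b(\Gamma_1)<\dots<b(\Gamma_r)$ and
$e(\Gamma_1)<\dots<e(\Gamma_r)$.

Let $Q$ be the quiver $1\to2\to\dots\to n$ and $\Qo$ its opposite. We work over an algebraically closed field.
A representation of $Q$ (resp., $\Qo$) is a finite-dimensional graded space $V=\oplus_{i=1}^nV_i$ with an endomorphism
$T_+$ of degree $1$ (resp., $T_-$ of degree $-1$). Let $M_Q(\Delta)$ and $M_\Qo(\Delta)$ be the Jordan blocks occupying the
degrees in $\Delta$, and extend this notation to multisegments by direct sums. Then
\begin{equation} \label{eq: extQ}
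\Ext^1_Q(M_Q(\Delta),M_Q(\Gamma))=\Ext^1_\Qo(M_\Qo(\Gamma),M_\Qo(\Delta))=0\quad\text{unless }\Delta\prec\Gamma.
\end{equation}

For the following standard facts see \cite[\S2 and \S4]{AL25}.
A module over the preprojective algebra $\Pi$ is a triple $(V,T_+,T_-)$ with $T_+T_-=T_-T_+$.
The module structures on $V$ form the nilpotent variety $\Lambda(V)$, on which $\prod_i\GL(V_i)$ acts.
Let $\Comp$ be the set of irreducible components of these varieties, over all graded dimensions.
Let $\mu_Q(\m)$ be the locally closed subset where $(V,T_+)\simeq M_Q(\m)$, and let $\lambda_Q(\m)$ be its closure.
Define $\mu_\Qo(\m)$ and $\lambda_\Qo(\m)$ likewise, using $T_-$.
Both $\lambda_Q$ and $\lambda_\Qo$ are bijections from multisegments to $\Comp$.

The function $\dim\Ext^1_\Pi(x_1,x_2)$ is symmetric in $x_1,x_2$ and upper semicontinuous.
Its minimum on $C_1\times C_2$ is denoted by $\ext^1_\Pi(C_1,C_2)$, and the dense open set where the minimum is attained
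by $S(C_1,C_2)$. We write $C_1\perp C_2$ if $\ext^1_\Pi(C_1,C_2)=0$.
A module $x$ is \emph{rigid} if $\Ext^1_\Pi(x,x)=0$, or equivalently, if its orbit is open in $\Lambda(V)$.
It then lies in a unique component. A component is rigid if it contains a rigid module, or equivalently, a dense orbit.

\subsection{}
By definition, $C_1*C_2$ is the closure of the set of all $x$ for which there is an exact sequence
\[
0\to x_2\to x\to x_1\to0,\qquad(x_1,x_2)\in S(C_1,C_2).
\]
If $C_1\perp C_2$, then these sequences split, so that $C_1*C_2=C_2*C_1$.

\begin{theorem}[{\cite[Theorem 3.1, Proposition 5.1, Corollary 7.4]{AL25}}] \label{thm: AL}
The operation $*$ has the following properties.
\begin{enumerate}
\item \label{part: comp} $C_1*C_2\in\Comp$. It is unchanged if $S(C_1,C_2)$ is replaced by a nonempty open subset
that is stable under isomorphisms.
\item \label{part: cancel} If $A$ is rigid and $D*A=E*A$, then $D=E$.
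\item \label{part: assoc} $(C_1*C_2)*C_3=C_1*(C_2*C_3)$ if $C_1\perp C_2$, or $C_2\perp C_3$,
or $\Hom_\Pi(x_3,x_1)=0$ for some $x_1\in C_1$, $x_3\in C_3$.
\end{enumerate}
\end{theorem}

Passing to the dual space and relabelling the degrees by $i\mapsto n+1-i$ is a duality on $\Pi$-modules.
It induces an involution $C\mapsto C^\vee$ of $\Comp$ that preserves rigidity and $\ext^1_\Pi$, and satisfies
$(C_1*C_2)^\vee=C_2^\vee*C_1^\vee$. We have $\lambda_Q(\m)^\vee=\lambda_Q(\m^\vee)$, where $\m^\vee$ is obtained by applying
$i\mapsto n+1-i$ to each segment. This reflection reverses $\prec$ and takes ladders to ladders.

The next lemma is a familiar one (cf.\ \cite[\S5]{GLS06} and \cite[\S3.1]{LM26}).

\begin{lemma} \label{lem: drop}
Let $d=\dim\Ext^1_\Pi(x,y)$ and let $0\to y\to z\to x\to0$ be an exact sequence, non-split if $d>0$.
If $u\in\{x,y\}$ is rigid, then $\dim\Ext^1_\Pi(z,u)\le\max(d-1,0)$.
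\end{lemma}

\begin{proof}
For $u=y$, consider the exact sequence
\[
\End_\Pi(y)\to\Ext^1_\Pi(x,y)\to\Ext^1_\Pi(z,y)\to\Ext^1_\Pi(y,y)=0.
\]
The first map sends the identity to the class of the extension, which gives the bound.
For $u=x$, apply $\Hom_\Pi(x,-)$ in place of $\Hom_\Pi(-,y)$ and use the symmetry of $\dim\Ext^1_\Pi$.
\end{proof}

\section{Representations of \texorpdfstring{$\GL$}{GL}} \label{sec: GL}

\subsection{}
Representations of $\GL_m(F)$ are taken to be complex, smooth and of finite length.
For $\Delta=[i,j]$, let $Z(\Delta)$ and $L(\Delta)$ be the socles of $\abs{\cdot}^i\times\dots\times\abs{\cdot}^j$ and
$\abs{\cdot}^j\times\dots\times\abs{\cdot}^i$, respectively.
Enumerate a multisegment as $\m=\Delta_1+\dots+\Delta_r$ so that no segment precedes a later one. By \cite{Zel80},
\begin{equation} \label{eq: ZL}
Z(\m)=\soc(Z(\Delta_1)\times\dots\times Z(\Delta_r)),\quad L(\m)=\soc(L(\Delta_r)\times\dots\times L(\Delta_1))
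\end{equation}
are irreducible and independent of the enumeration. The rule $\pi(\lambda_Q(\m))=Z(\m)$ defines a bijection from $\Comp$ to
the irreducible representations with cuspidal support in $\{\abs{\cdot}^1,\dots,\abs{\cdot}^n\}$.
By M\oe glin--Waldspurger \cite{MW86}, it satisfies $\pi(\lambda_\Qo(\m))=L(\m)$.

The representation $\pi(C^\vee)$ is the contragredient $\pi(C)^\vee$ twisted by $\abs{\det}^{n+1}$.
For irreducible $\sigma,\pi_1,\pi_2$ the following conditions are equivalent \cite[p.~173]{MW86}:
\begin{equation} \label{eq: switch}
\sigma\hookrightarrow\pi_1\times\pi_2,\qquad\pi_2\times\pi_1\twoheadrightarrow\sigma,\qquad
\sigma^\vee\hookrightarrow\pi_2^\vee\times\pi_1^\vee.
\end{equation}

\subsection{}
A representation $\pi$ is \emph{$\square$-irreducible} if $\pi\times\pi$ is irreducible.
A representation is \emph{SI} if its socle is irreducible and appears only once among its composition factors.
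A nonzero subrepresentation of an SI representation is SI and has the same socle.

\begin{theorem}[{\cite[\S2]{LM18}, after \cite{KKKO15}}] \label{thm: KKKO}
Let $\pi_1$ and $\pi_2$ be irreducible.
\begin{enumerate}
\item If one of them is $\square$-irreducible, then $\pi_1\times\pi_2$ is SI.
\item If both are $\square$-irreducible and their product is irreducible, then it is $\square$-irreducible.
\end{enumerate}
\end{theorem}

We also note that, for irreducible $\pi_1$ and $\pi_2$,
\begin{equation} \label{eq: irred}
\begin{gathered}
\text{if $\pi_1\times\pi_2$ is SI and its socle embeds in $\pi_2\times\pi_1$,}\\
\text{then $\pi_1\times\pi_2$ is irreducible.}
\end{gathered}
\end{equation}
Indeed, $\pi_1\times\pi_2$ maps onto its socle by \eqref{eq: switch}, and a nonzero kernel would contain a second copy of the socle.

\section{Good components} \label{sec: good}

\begin{definition}
A pair $(C_1,C_2)$ of components is \emph{good} if it satisfies \eqref{eq: main}.
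As in \cite{LM25}, a component $C$ is \emph{good} if $(C,D)$ and $(D,C)$ are good for all $D\in\Comp$.
We call $C$ \emph{very good} if, in addition, $C$ is rigid and $\pi(C)$ is $\square$-irreducible.
\end{definition}

By \eqref{eq: switch},
\begin{equation} \label{eq: dual}
(C_1,C_2)\text{ is good}\iff(C_2^\vee,C_1^\vee)\text{ is good}.
\end{equation}
In particular, $C^\vee$ is very good whenever $C$ is.

\subsection{}
The first two lemmas, and the ideas of their proofs, are taken from \cite[\S5]{LM25}.

\begin{lemma} \label{lem: sum}
Suppose that no segment of $\m$ precedes a segment of $\n$. Then
\[
\lambda_Q(\m)*\lambda_Q(\n)=\lambda_Q(\m+\n),\qquad\lambda_\Qo(\n)*\lambda_\Qo(\m)=\lambda_\Qo(\m+\n),
\]
and the pairs $(\lambda_Q(\m),\lambda_Q(\n))$ and $(\lambda_\Qo(\n),\lambda_\Qo(\m))$ are good.
\end{lemma}

\begin{proof}
By \eqref{eq: extQ}, an extension with quotient in $\mu_Q(\m)$ and submodule in $\mu_Q(\n)$ splits over $Q$, so it lies in
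$\mu_Q(\m+\n)$. Theorem \ref{thm: AL}\eqref{part: comp} gives the first identity.
Next, $Z(\m)\times Z(\n)$ embeds in the product in \eqref{eq: ZL} whose socle is $Z(\m+\n)$, and therefore contains $Z(\m+\n)$.
The same two arguments apply to $\Qo$ and $L$.
\end{proof}

\begin{lemma} \label{lem: seg}
For every segment $\Delta$, the component $C=\lambda_Q(\Delta)$ is very good.
\end{lemma}

\begin{proof}
On $\mu_Q(\Delta)$ we have $T_-=0$, so this set is a single orbit and $C$ is rigid.
The representation $Z(\Delta)$ is $\square$-irreducible by \cite[Theorem 4.2]{Zel80}.
As $\Delta$ is arbitrary, by \eqref{eq: dual} it remains to show that $(C,D)$ is good for every $D$.

Put $t=e(\Delta)$. Write $D=\lambda_\Qo(\n_1+\n_2)$, where $\n_2$ collects the segments $\Gamma$ with $e(\Gamma)>t$.
Let $D_i=\lambda_\Qo(\n_i)$ and $E=C*D_1$. The modules in $D_1$ and $E$ live in degrees $\le t$.
Hence, in either parameterization, no segment of $D_1$ or $E$ is preceded by $\Delta$ or by a segment of $\n_2$.
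By Lemma \ref{lem: sum}, $D=D_1*D_2$ and the pairs $(C,D_1)$, $(D_1,D_2)$ and $(E,D_2)$ are good.
A module in $\mu_\Qo(\n_2)$ is generated in degrees $>t$, so it has no nonzero map to a module in $C$.
Thus $C*D=E*D_2$ by Theorem \ref{thm: AL}\eqref{part: assoc}.
It follows that both $\pi(C*D)$ and $\pi(C)\times\pi(D)$ embed in
\[
\sigma\times L(\n_2),\qquad\text{where }\sigma=\pi(C)\times\pi(D_1).
\]
It therefore suffices to prove that $\sigma\times L(\n_2)$ has irreducible socle.

By Theorem \ref{thm: KKKO}, $\sigma$ is SI, and its socle is $\pi(E)$.
Let $J$ be the Jacquet functor for the parabolic subgroup from which $\sigma\times L(\n_2)$ is induced.
The Jacquet modules of $L([i,j])$ for maximal parabolic subgroups are $L([k+1,j])\otimes L([i,k])$ \cite[\S9]{Zel80}.
So, by the geometric lemma \cite{BZ77}, if $\tau_1\otimes\tau_2$ is a composition factor of the kernel of the canonical surjection
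\[
J(\sigma\times L(\n_2))\to\sigma\otimes L(\n_2),
\]
then the cuspidal support of $\tau_1$ contains some $\abs{\cdot}^j$ with $j>t$.
Consequently, $\pi(E)\otimes L(\n_2)$ occurs only once in $J(\sigma\times L(\n_2))$.
On the other hand, it occurs in $J(\tau)$ for every irreducible subrepresentation $\tau$ of $\sigma\times L(\n_2)$,
because $J(\tau)$ has nonzero image in $\sigma\otimes L(\n_2)$ by Frobenius reciprocity.
Since $J$ is exact, the socle is irreducible.
\end{proof}

\subsection{}
The following proposition will serve as the induction step.

\begin{proposition} \label{prop: step}
If $A$ and $B$ are very good and $\ext^1_\Pi(A,B)\le1$, then $C=A*B$ is very good.
\end{proposition}

\begin{proof}
Choose $(x,y)\in S(A,B)$ with $x$ and $y$ rigid, and an exact sequence $0\to y\to z\to x\to0$, non-split if possible.
Then $z\in C$, and Lemma \ref{lem: drop} gives $\Ext^1_\Pi(z,x)=\Ext^1_\Pi(z,y)=0$, whence $\Ext^1_\Pi(z,z)=0$.
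Thus $C$ is rigid and $C\perp A$.

Write $\alpha=\pi(A)$, $\beta=\pi(B)$ and $\gamma=\pi(C)$, so that $\gamma\hookrightarrow\alpha\times\beta$.
If $D\perp A$, then $\pi(D)\times\alpha$ and $\alpha\times\pi(D)$ are SI with the same socle $\pi(D*A)=\pi(A*D)$.
By \eqref{eq: irred},
\begin{equation} \label{eq: comm}
\pi(D)\times\alpha\simeq\pi(D*A)\simeq\alpha\times\pi(D)\qquad\text{whenever }D\perp A.
\end{equation}
In particular, $\gamma\times\alpha\simeq\alpha\times\gamma$ is irreducible.
Therefore $(\gamma\times\alpha)\times\beta$ is SI, and so is its subrepresentation $\gamma\times\gamma$.
By \eqref{eq: irred}, $\gamma$ is $\square$-irreducible (cf.\ \cite[Lemma 2.10]{LM18}).
By Theorem \ref{thm: KKKO}, so is $\gamma\times\alpha$.

Next we show that $(D,C)$ is good for every $D$, by induction on $\ext^1_\Pi(D,A)$.
This is the argument of \cite[\S3]{LM26}, carried out one copy of $A$ at a time.
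Put $\delta=\pi(D)$ and define $E\in\Comp$ by $\pi(E)=\soc(\delta\times\gamma)$. We have to show that $E=D*C$.

If $D\perp A$, then $\delta\times\gamma$ embeds in $\delta\times\alpha\times\beta\simeq\pi(D*A)\times\beta$ by \eqref{eq: comm}.
Since $B$ is very good, we get $E=(D*A)*B$, and this equals $D*C$ by Theorem \ref{thm: AL}\eqref{part: assoc}.

Otherwise, apply Lemma \ref{lem: drop} to a pair in $S(D,A)$ whose second member is rigid.
We obtain $\ext^1_\Pi(D*A,A)<\ext^1_\Pi(D,A)$, so $(D*A,C)$ is good by induction. As $A$ is good, we have
\begin{align*}
\pi(E*A)&\hookrightarrow\pi(E)\times\alpha\hookrightarrow\delta\times\gamma\times\alpha,\\
\pi((D*A)*C)&\hookrightarrow\pi(D*A)\times\gamma\hookrightarrow\delta\times\alpha\times\gamma.
\end{align*}
The two triple products are isomorphic and SI, since $\gamma\times\alpha\simeq\alpha\times\gamma$ is $\square$-irreducible.
Comparing socles, and then using $C\perp A$ and Theorem \ref{thm: AL}\eqref{part: assoc}, we find
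\[
E*A=(D*A)*C=D*(A*C)=D*(C*A)=(D*C)*A.
\]
Hence $E=D*C$ by Theorem \ref{thm: AL}\eqref{part: cancel}.

Finally, the same reasoning applies to $C^\vee=B^\vee*A^\vee$. By \eqref{eq: dual}, $(C,D)$ is good for every $D$ as well.
\end{proof}

\section{Balanced multisegments} \label{sec: bal}

A multisegment is \emph{regular} if its segments have distinct beginnings and distinct ends.
Following \cite[\S6]{LM25}, with the segments renamed, a regular multisegment is \emph{balanced} if it has no submultisegment
of either of the following types. In both, $\Gamma_i\prec\Gamma_{i+1}$ for $1\le i<p$.
\begin{itemize}
\item Type $4231$: $\Gamma_1+\dots+\Gamma_p+X$, where $p\ge3$ and
\[
b(\Gamma_1)<b(X)<b(\Gamma_2),\qquad e(\Gamma_{p-1})<e(X)<e(\Gamma_p).
\]
\item Type $3412$: $\Gamma_1+\dots+\Gamma_p+X+Y$, where $p\ge2$, $X\prec Y$ and
\[
b(X)<b(\Gamma_1)<b(Y)<b(\Gamma_2),\qquad e(\Gamma_{p-1})<e(X)<e(\Gamma_p)<e(Y).
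\]
\end{itemize}
Submultisegments of balanced multisegments are balanced.
Ladders are balanced, since $\Gamma_2\subset X$ in the first type and $\Gamma_1\subset X$ in the second.

A \emph{lamina} is an indecomposable subquotient of an indecomposable projective $\Pi$-module, and a \emph{laminated} module is
a direct sum of laminae. Laminae are described by skew Young diagrams (cf.\ \cite{Rin99}).
All we need is that each lamina lies in $\mu_Q(\m)$ for a ladder $\m$, given by the rows of the diagram.

\begin{theorem}[Lapid--M\'{\i}nguez] \label{thm: main}
Let $C=\lambda_Q(\m)$ with $\m$ balanced, or let $C$ be the component of a rigid laminated module.
Then $C$ is very good. In other words, $C$ is rigid, $\pi(C)$ is $\square$-irreducible, and for every $D\in\Comp$,
\[
\pi(C*D)=\soc(\pi(C)\times\pi(D)),\qquad\pi(D*C)=\soc(\pi(D)\times\pi(C)).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm: main}} \label{sec: proof}

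Call a segment $\Delta$ of a multisegment $\m$ \emph{removable} if the segments of $\m$ linked to $\Delta$ form a ladder,
and either $\Delta$ precedes all of them or all of them precede $\Delta$.

\begin{lemma} \label{lem: ext}
If $\Delta$ is removable in $\m=\m'+\Delta$, then $\ext^1_\Pi(\lambda_Q(\m'),\lambda_Q(\Delta))\le1$.
\end{lemma}

\begin{proof}
By duality we may assume that no segment of $\m'$ precedes $\Delta$.
Let $\Gamma_1,\dots,\Gamma_r$ be the segments that $\Delta$ precedes, in increasing order. For $j<r$ we have
\begin{equation} \label{eq: ineq}
b(\Delta)<b(\Gamma_j)\le b(\Gamma_{j+1})-1\le e(\Delta)<e(\Gamma_j)<e(\Gamma_{j+1}),
\end{equation}
and in particular $\Gamma_j\prec\Gamma_{j+1}$.

A linear map $M_Q(\Gamma)\to M_Q(\Gamma')$ commuting with $T_+$ is determined by its value in degree $b(\Gamma)$.
Such maps of degree $-1$ form a line if $\Gamma'\prec\Gamma$, and vanish otherwise.
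Let $y$ be $M_Q(\Delta)$ with $T_-=0$. Let $x$ be $M_Q(\m')$, with $T_-$ given by a nonzero map
$M_Q(\Gamma_{j+1})\to M_Q(\Gamma_j)$ of this kind for each $j<r$, and by zero on the remaining summands.
Then $x\in\lambda_Q(\m')$ and $y\in\lambda_Q(\Delta)$, so it suffices to show that $\dim\Ext^1_\Pi(x,y)\le1$.

By \eqref{eq: extQ}, any extension $0\to y\to z\to x\to0$ splits over $Q$. Thus we may write $z=x\oplus y$ as a representation
of $Q$, with $T_-(v,w)=(T_-v,\theta v)$ for a map $\theta:x\to y$ of degree $-1$ commuting with $T_+$.
The space of these maps has a basis $\theta_1,\dots,\theta_r$, where $\theta_j$ vanishes on all summands except $M_Q(\Gamma_j)$,
and it surjects linearly onto $\Ext^1_\Pi(x,y)$.
If $\theta=\phi T_-$ with $\phi\in\Hom_Q(x,y)$, then $v\mapsto(v,\phi v)$ splits the extension.

Let $j<r$. By \eqref{eq: ineq}, there is a morphism $\phi:M_Q(\Gamma_j)\to M_Q(\Delta)$ that is nonzero in degree
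$b(\Gamma_{j+1})-1$. Extend it by zero to the other summands of $x$. Then $\phi T_-$ is a nonzero multiple of $\theta_{j+1}$.
Hence $\theta_2,\dots,\theta_r$ all give split extensions, and the bound follows.
\end{proof}

\begin{lemma} \label{lem: comb}
Every nonzero balanced multisegment has a removable segment.
\end{lemma}

\begin{proof}
Write $\m=\Delta_1+\dots+\Delta_k$ with $\Delta_i=[b_i,e_i]$ and $b_1>\dots>b_k$.
A segment can then precede only segments of smaller index.
Take $m$ maximal such that $e_1>\dots>e_m$, so that $\Delta_1+\dots+\Delta_m$ is a ladder.
If no segment of $\m$ precedes $\Delta_m$, then $\Delta_m$ is removable.

Assume from now on that some segment precedes $\Delta_m$. Take $l\le m$ minimal such that
$\Delta_m\prec\Delta_{m-1}\prec\dots\prec\Delta_l$. We show that $\Delta_l$ is removable.
First, it precedes no segment: $\Delta_l\prec\Delta_j$ would give $j<l$ and $b_l<b_{l-1}\le b_j\le e_l+1\le e_{l-1}$,
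that is, $\Delta_l\prec\Delta_{l-1}$.

Next, we claim that for any two segments $\Gamma$ and $X$ of $\m$ with $\Gamma\prec\Delta_m$ and $b(X)<b_m$,
\begin{equation} \label{eq: claim}
e(\Gamma)<e(X)<e_l\quad\Longrightarrow\quad b(\Gamma)<b(X)\ \text{ and }\ e(X)<e_m.
\end{equation}
Fix $\Gamma$. We have $m<k$, and $Y=\Delta_{m+1}$ satisfies $e(Y)>e_m$ by the choice of $m$.
Hence $\Gamma\ne Y$, and so $b(\Gamma)<b(Y)<b_m$.
Given $X$ satisfying the hypotheses, let $\Gamma_1,\dots,\Gamma_p$ be the initial part of the sequence
$\Gamma,\Delta_m,\Delta_{m-1},\dots,\Delta_l$ for which $e(\Gamma_{p-1})<e(X)<e(\Gamma_p)$. It exists by regularity, and $p\ge2$.

If $b(\Gamma)<b(X)$, then $p=2$, since otherwise $\Gamma_1+\dots+\Gamma_p+X$ is of type $4231$.
Thus $e(X)<e_m$, and \eqref{eq: claim} holds in this case.
This case covers $X=Y$, and as $e(Y)>e_m$, it forces $e(Y)>e_l$.
If instead $b(X)<b(\Gamma)$, then
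\[
b(X)<b(\Gamma)<b(Y)<b_m\le e(\Gamma)+1\le e(X)<e(\Gamma_p)\le e_l<e(Y).
\]
Therefore $X\prec Y$ and $\Gamma_1+\dots+\Gamma_p+X+Y$ is of type $3412$, which is excluded. This proves \eqref{eq: claim}.

Let $P$ be the set of segments of index greater than $m$ that precede $\Delta_l$.
By \eqref{eq: claim}, applied with any $\Gamma\prec\Delta_m$, no $X\in P$ has $e(X)>e_m$.
So $b(X)<b_m\le b_l\le e(X)+1\le e_m$, that is, $X\prec\Delta_m$ for all $X\in P$.
We may now apply \eqref{eq: claim} with both $\Gamma$ and $X$ in $P$, and conclude that $P$ is a ladder.
Since its members precede $\Delta_m$, it remains a ladder after adjoining $\Delta_m,\dots,\Delta_1$.
This ladder contains every segment that precedes $\Delta_l$, so $\Delta_l$ is removable.
\end{proof}

We can now prove Theorem \ref{thm: main}. For balanced $\m$ we argue by induction on the number of segments, the case $\m=0$
being trivial. By Lemma \ref{lem: comb}, $\m=\m'+\Delta$ with $\Delta$ removable.
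The component $A=\lambda_Q(\m')$ is very good by induction, and $B=\lambda_Q(\Delta)$ is very good by Lemma \ref{lem: seg}.
By Lemma \ref{lem: sum}, $\lambda_Q(\m)$ is either $A*B$ or $B*A$, and by Lemma \ref{lem: ext},
$\ext^1_\Pi(A,B)=\ext^1_\Pi(B,A)\le1$. Hence $\lambda_Q(\m)$ is very good by Proposition \ref{prop: step}.

For a rigid laminated module $z\ne0$ we argue by induction on the number of summands. Write $z=x\oplus y$ with $x$ laminated
and $y$ a lamina. Both are rigid, and their components $A$ and $B$ are very good: the first by induction, the second because
ladders are balanced. Since $\Ext^1_\Pi(x,y)=0$, we have $A\perp B$ and $z\in A*B$.
Proposition \ref{prop: step} applies once more. \qed

\begin{remark}
Regularity was used only in Lemma \ref{lem: comb}. The proof shows that $\lambda_Q(\m)$ is very good whenever $\m$ can be
reduced to $0$ by deleting removable segments one after another, even if $\m$ has repeated segments.
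Among regular multisegments this property characterizes the balanced ones, since a regular multisegment with rigid component
is balanced \cite{LM18}.
\end{remark}

\begin{thebibliography}{KKKO15}

\bibitem[AL25]{AL25}
Avraham Aizenbud and Erez Lapid, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties I:
definition and properties}, Pure Appl. Math. Q. \textbf{21} (2025), no.~1, 5--41, arXiv:2103.12027.

\bibitem[Bit23]{Bit23}
L\'ea Bittmann, \emph{On a determinant formula for some real regular representations}, arXiv:2301.00784.

\bibitem[BZ77]{BZ77}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups. I},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), no.~4, 441--472.

\bibitem[Dro26]{Dro26}
Johannes Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

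\bibitem[Gas98]{Gas98}
Vesselin Gasharov, \emph{Factoring the Poincar\'e polynomials for the Bruhat order on $S_n$},
J. Combin. Theory Ser. A \textbf{83} (1998), no.~1, 159--164.

\bibitem[GLS06]{GLS06}
Christof Geiss, Bernard Leclerc, and Jan Schr\"oer, \emph{Rigid modules over preprojective algebras},
Invent. Math. \textbf{165} (2006), no.~3, 589--632.

\bibitem[GS05]{GS05}
Christof Geiss and Jan Schr\"oer, \emph{Extension-orthogonal components of preprojective varieties},
Trans. Amer. Math. Soc. \textbf{357} (2005), no.~5, 1953--1962.

\bibitem[KKKO15]{KKKO15}
Seok-Jin Kang, Masaki Kashiwara, Myungho Kim, and Se-jin Oh, \emph{Simplicity of heads and socles of tensor products},
Compos. Math. \textbf{151} (2015), no.~2, 377--396.

\bibitem[LM16]{LM16}
Erez Lapid and Alberto M\'{\i}nguez, \emph{On parabolic induction on inner forms of the general linear group over a
non-archimedean local field}, Selecta Math. (N.S.) \textbf{22} (2016), no.~4, 2347--2400.

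\bibitem[LM18]{LM18}
\bysame, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group
over a non-archimedean local field}, Adv. Math. \textbf{339} (2018), 113--190.

\bibitem[LM25]{LM25}
\bysame, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties II: applications and conjectures
for representations of $\GL_n$ over a non-archimedean local field}, Pure Appl. Math. Q. \textbf{21} (2025), arXiv:2111.05162.

\bibitem[LM26]{LM26}
\bysame, \emph{Socle formulas for rigid irreducible components of Lusztig's nilpotent varieties in type $A$}, arXiv:2610.26764.

\bibitem[MW86]{MW86}
C.~M\oe glin and J.-L. Waldspurger, \emph{Sur l'involution de Zelevinski}, J. Reine Angew. Math. \textbf{372} (1986), 136--177.

\bibitem[Rin99]{Rin99}
Claus Michael Ringel, \emph{The multisegment duality and the preprojective algebras of type $A$},
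AMA Algebra Montp. Announc. (1999), Paper 2.

\bibitem[Zel80]{Zel80}
A.~V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups. II. On irreducible representations of
$\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), no.~2, 165--210.

\end{thebibliography}

\end{document}
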